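# When is the Minkowski rank additive? Metric products beyond strict convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foertsch and Schroeder proved that the Minkowski rank is additive for products of metric spaces formed with a strictly convex norm. We show that strict convexity is not necessary. We give necessary and sufficient conditions for additivity for all strictly monotone norms, all symmetric norms, and all products of two factors. We also prove a sharp upper bound for the Euclidean rank of a standard product.

## 1. Introduction

The *Minkowski rank* $\operatorname{rk}X\in\{0,1,\dots,\infty\}$ of a nonempty metric space $X$ is the supremum of the dimensions of normed spaces that embed isometrically in $X$. The *Euclidean rank* $\operatorname{rk}_E X$ is defined in the same way using Euclidean spaces.

Let $n\ge2$ and let $\Phi$ be an *absolute* norm on $\mathbb R^n$, meaning that it depends only on the absolute values of the coordinates. Such a norm is monotone on $Q=[0,\infty)^n$ for the coordinatewise order. The product $\prod_\Phi X_i$ carries the metric
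$$\Phi\big(d(x_1,y_1),\dots,d(x_n,y_n)\big).$$
Call $\Phi$ **additive** if
$$\operatorname{rk}\prod\nolimits_\Phi X_i=\sum_i\operatorname{rk}X_i$$
for all metric spaces $X_1,\dots,X_n$. The inequality $\ge$ always holds, by taking products of embeddings. Product functions that are not norms are never additive (§8).

### Previous results

- Foertsch and Schroeder [FS, Theorems 2 and 5] proved that every strictly convex $\Phi$ is additive; see also Bernig, Foertsch and Schroeder [BFS, Theorem 2].
- The hypothesis cannot simply be dropped. As observed in [BFS], the $\ell^1$-product of two rays contains a line.
- For the standard ($\ell^2$) product, the Euclidean rank is additive when $\operatorname{rk}_E=\operatorname{rk}$ for both factors, but not in general [FS, BFS].

Later work treats the standard product. It includes additivity of the affine rank and a de Rham theorem by Foertsch and Lytchak [FL], and Lytchak's decomposition theorem for proper spaces [L]. To my knowledge, strict convexity has remained the most general known sufficient condition for additivity of $\Phi$.

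### New results

Put $S=\{a\in Q:\Phi(a)=1\}$. A *segment* of $S$ is a line segment $[a,b]\subset S$ with $a\ne b$. Call it **anchored** if
$$a_j=b_j>0\quad\text{for at least one } j.$$
The norm is *strictly monotone* if $0\le a\le b$ and $a\neq b$ imply $\Phi(a)<\Phi(b)$.

**Theorem A.** *A strictly monotone $\Phi$ is additive if and only if every segment of $S$ is anchored.*

*Moreover, for any absolute norm with an unanchored segment, there are complete, uniquely geodesic spaces $X_i$ of rank at most $1$ whose product contains an infinite-dimensional Hilbert space.*

A strictly convex absolute norm is strictly monotone and has no segments, so Theorem A contains the theorem of [FS, BFS]. It also applies to norms with large flat pieces.

*Example.* For $n\ge3$, let
$$\Phi(x)^2=\max\Big\{\sum_i x_i^2,\ \ \max_k\Big[2x_k^2+\frac1n\Big(\sum_{i\ne k}|x_i|\Big)^2\Big]\Big\}.$$
This norm is strictly monotone, and $S$ has flat pieces of dimension $n-2$ near each basis vector $e_k$. Along any segment of $S$, an expression attaining the maximum at the midpoint is identically $1$, by convexity. It must be one of the brackets, say the $k$-th, and then $x_k$ is constant. This constant is positive, because the bracket is smaller than $\sum x_i^2$ when $x_k=0$. So $\Phi$ is additive.

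**Theorem B.** *A permutation-invariant $\Phi$ is additive if and only if it is strictly monotone and every segment of $S$ is anchored. Otherwise there is no constant $C$ such that $\operatorname{rk}\prod_\Phi X_i\le C\sum_i\operatorname{rk}X_i$ for all factors.*

For two factors we treat every norm. By rescaling the factors, we may assume $\Phi(e_1)=\Phi(e_2)=1$. For integers $r\ge1$ put
$$R_\Phi(r)=\sup\{\operatorname{rk}(X_1\times_\Phi X_2):\ \operatorname{rk}X_1\le r,\ \operatorname{rk}X_2\le r\}.$$

**Theorem C.** *For $n=2$, exactly one of the following cases occurs.*

1. *All segments of $S$, if any, are parallel to one and the same coordinate axis. Then $\Phi$ is additive.*
2. *$S$ has both horizontal and vertical segments and no others, and $\Phi\ne\|\cdot\|_\infty$. Then $cr^2\le R_\Phi(r)\le e^{Cr}$, with $c,C>0$ depending only on $\Phi$.*
3. *$S$ has a segment parallel to neither axis, or $\Phi=\|\cdot\|_\infty$. Then there are two spaces of rank at most $1$ whose product has infinite rank.*

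For instance, $\max\{|x_2|,(x_1^2+x_2^2/2)^{1/2}\}$ is additive but not strictly convex. The norm $\max\{\|x\|_\infty,\frac9{10}\|x\|_2\}$ belongs to case 2.

**Theorem D.** *For the standard product of arbitrary metric spaces,*
$$\operatorname{rk}_E(X\times Y)\le \operatorname{rk}_EX+\max\{\operatorname{rk}_EY,\ \operatorname{rk}Y-1\}.$$
*The bound is attained for every choice of finite values $\operatorname{rk}_EX\ge1$ and $\operatorname{rk}Y\ge\operatorname{rk}_EY\ge1$.*

Thus the Euclidean rank is additive as soon as *one* factor satisfies $\operatorname{rk}\le\operatorname{rk}_E+1$. By [FS, Theorem 1], one Riemannian factor is enough.

I do not classify the norms in $n\ge3$ variables that are neither strictly monotone nor symmetric. For those, Theorem A and Proposition 9 give necessary conditions only.

The proof in [FS] shows that each component of an isometric embedding of a normed space induces a seminorm. This fails for *every* norm that is not strictly convex (§4.2). We show instead that at least one component induces a nonzero seminorm, using a rigidity property of the metrics in Hilbert's fourth problem.

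## 2. Lines in a product

Let $V$ be a finite-dimensional normed space. A pseudometric $\rho$ on $V$ is *Lipschitz* if $\rho(x,y)\le C\|x-y\|$ for some $C$. It is *projective* if $\rho(x,z)=\rho(x,y)+\rho(y,z)$ whenever $y\in[x,z]$. It has *constant speed $c$* on an affine line if $\rho(x,y)=c\|x-y\|$ for all $x,y$ on that line.

For an isometric embedding $\varphi:V\to\prod_\Phi X_i$, write
$$d_i(x,y)=d(\varphi_i(x),\varphi_i(y)),\qquad D=(d_1,\dots,d_n).$$
Then $\Phi(D(x,y))=\|x-y\|$, and each $d_i$ is a Lipschitz pseudometric. The first lemma comes from the argument of [FS].

**Lemma 1.** *If $d_i$ has constant speed on every line, then $d_i(x,y)=p(x-y)$ for a seminorm $p$, and $\dim V-\dim\ker p\le\operatorname{rk}X_i$.*

*Proof.* We have $|d_i(x,x+tv)-d_i(y,y+tv)|\le2C\|x-y\|$. Divide by $t$ and let $t\to\infty$. It follows that $p(v)=d_i(x,x+v)$ does not depend on $x$. The function $p$ is absolutely homogeneous and subadditive. On a complement of $\ker p$ it is a norm, and $\varphi_i$ embeds this normed space isometrically. ∎

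Let $\Xi$ be the compact set of all $\xi\in Q$ such that $\xi\cdot a\le\Phi(a)$ for all $a\in Q$. Since $\Phi$ is absolute, the Hahn–Banach theorem gives, for each $a\in Q$, some $\xi\in\Xi$ with $\xi\cdot a=\Phi(a)$. For $\xi\in\Xi$, the set $F_\xi=\{a\in S:\xi\cdot a=1\}$ is compact and convex.

**Lemma 2.** *(a) For every line $\Lambda\subset V$ there is $\xi\in\Xi$ such that $D(x,y)/\|x-y\|\in F_\xi$ for all distinct $x,y\in\Lambda$.*

*(b) If $\Phi$ is strictly monotone, every $d_i$ is projective.*

*Proof.* (a) Given $[u,w]\subset\Lambda$, choose $\xi\in\Xi$ with $\xi\cdot D(u,w)=\|u-w\|$. For points $u,x,y,w$ in this order,
$$\|u-w\|\le\xi\cdot D(u,x)+\xi\cdot D(x,y)+\xi\cdot D(y,w)\le\|u-x\|+\|x-y\|+\|y-w\|.$$
The two ends are equal, so $\xi\cdot D(x,y)=\|x-y\|$. Exhaust $\Lambda$ by segments and take a limit point of the corresponding $\xi$.

(b) If $y\in[x,z]$, then $D(x,z)\le D(x,y)+D(y,z)$. The right side has $\Phi$-norm at most $\|x-z\|=\Phi(D(x,z))$. Strict monotonicity forces equality. ∎

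**Lemma 3.** *If every segment of $S$ is anchored, then on each nonempty convex set $F\subset S$ some coordinate is constant and positive.*

*Proof.* This is clear if $F$ is a point. Otherwise let $T$ be the linear span of $F-F$. A real vector space is not a finite union of proper subspaces. So some $w\in T$ has $w_j\ne0$ for every coordinate $j$ that is nonconstant on $F$. Take a segment of $F$ in direction $w$ through a relative interior point. A coordinate anchoring it is constant and positive on $F$. ∎

## 3. Rigidity of projective pseudometrics

We use the solution of Hilbert's fourth problem in the plane, in the form due to Ambartzumian [Am] and Alexander [Al].

> **Crofton representation.** For every continuous projective metric $\rho$ on $\mathbb R^2$ there is a nonnegative, locally finite Borel measure $\mu$ on the space of lines such that the lines through any given point form a null set, and $\rho(P,P')=\mu\{\text{lines meeting }[P,P']\}$.

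A related rigidity theorem, for periodic projective Finsler metrics, appears in [AB]. We assume neither periodicity nor smoothness.

**Proposition 4.** *Let $\rho$ be a Lipschitz projective pseudometric on $V$, let $v$ be a unit vector, and let $c\ge0$.*

*(a) Suppose that $\rho(x,x+tv)\le c|t|$ for all $x,t$, and that $\rho$ has constant speed $c$ on one line parallel to $v$. Then it has constant speed $c$ on every line parallel to $v$.*

*(b) If $\rho$ has constant speed $c$ on every line parallel to $v$, then $\rho$ is invariant under translation by $tv$ for every $t\in\mathbb R$.*

*Proof.* Any two lines parallel to $v$ lie in an affine plane, so it suffices to work in a plane. Choose coordinates $(s,y)$ with $v=(1,0)$. In (a), let the given line be $y=0$. By adding the Euclidean metric to $\rho$ and replacing $c$ by $c+1$, we may assume that $\rho$ is a metric. Let $C$ be its Lipschitz constant in these coordinates, and let $\mu$ be its Crofton measure.

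Parametrize the nonhorizontal lines $s=a+my$ by $(a,m)\in\mathbb R^2$, and let $\nu$ be the restriction of $\mu$ to them. Let $\nu_y$ be the image of $\nu$ under $(a,m)\mapsto a+my$. A single horizontal line is $\mu$-null, so
$$\nu_y([s,s'])=\rho\big((s,y),(s',y)\big).$$

**(a)** The assumptions say that $\nu_y\le c\,ds$ for all $y$ and that $\nu_0=c\,ds$.

The line $(a,m)$ meets $\{s\}\times[0,1]$ exactly when $s$ lies between $a$ and $a+m$. Hence Fubini's theorem gives
$$\int_{|a|,|m|\le R}|m|\,d\nu\le\int_{-2R}^{2R}\rho\big((s,0),(s,1)\big)\,ds\le4CR.\tag{1}$$

Fix $y$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ near $0$. Put $\chi_T(s)=\chi(s/T)$. The measure $\lambda=2c\,ds-\nu_y-\nu_{-y}$ is nonnegative, and
$$\int\chi_T\,d\lambda=\int\Delta_T\,d\nu,\qquad \Delta_T(a,m)=2\chi_T(a)-\chi_T(a+my)-\chi_T(a-my).$$
The function $\Delta_T$ vanishes unless $|a|\le T+|my|$, and
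$$|\Delta_T|\le\min\{2,\ \|\chi''\|_\infty m^2y^2/T^2\}.$$

Fix $0<\varepsilon<1$. By (1) with $R=(1+|y|)T$,
$$\int_{|m|\le\varepsilon T}|\Delta_T|\,d\nu\le4C\|\chi''\|_\infty\, y^2(1+|y|)\,\varepsilon .$$
If $|m|>\varepsilon T$ and $\Delta_T(a,m)\ne0$, then $|a/m|\le H:=1/\varepsilon+|y|$. Such a line meets the fixed segment $\{0\}\times[-H,H]$. The lines meeting this segment have finite $\nu$-measure, and those among them with $|m|>\varepsilon T$ decrease to the empty set as $T\to\infty$. So the integral over $|m|>\varepsilon T$ tends to $0$.

Since $\varepsilon$ is arbitrary, $\int\chi_T\,d\lambda\to0$. Fatou's lemma gives $\lambda=0$, and therefore $\nu_y=c\,ds$.

**(b)** Now $\nu_y=c\,ds$ for all $y$. Take $A\in C_c^\infty(\mathbb R\setminus\{0\})$ and $B\in C_c^\infty(\mathbb R)$, and put
$$\alpha(a)=\int A(\kappa)e^{i\kappa a}d\kappa,\qquad\beta(m)=\int B(\eta)e^{i\eta m}d\eta .$$
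The substitution $\eta=\kappa y$ gives
$$\alpha(a)\beta(m)=\int g_y(a+my)\,dy,\qquad g_y(s)=\int|\kappa|A(\kappa)B(\kappa y)e^{i\kappa s}d\kappa .$$
The Schwartz functions $g_y$ vanish for $y$ outside a compact set and have uniformly bounded $L^1$-norms. Each has integral $0$, because $A$ vanishes near $0$. By Fubini's theorem,
$$\int\alpha(a)\beta(m)\,d\nu=c\iint g_y(s)\,ds\,dy=0.\tag{2}$$

Since $\nu_0=c\,ds$, the measure $I\mapsto\int_{I\times\mathbb R}\beta(m)\,d\nu$ has a bounded density. By (2), the distributional Fourier transform of this density is supported at $0$. So the density is a bounded polynomial, hence constant.

Consequently, for each bounded interval $I$ and each $t$, the finite measures $\nu(I\times\cdot)$ and $\nu((I+t)\times\cdot)$ give the same integral to every $\beta$. Their Fourier transforms therefore agree, and the measures are equal.

Thus $\nu$ is invariant under horizontal translations of the plane. These translations fix each horizontal line, so they preserve $\mu$, and hence $\rho$. ∎

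## 4. Proof of Theorem A

### 4.1 Anchored segments imply additivity

Assume that $\Phi$ is strictly monotone and that all segments are anchored. Let $\varphi:V\to\prod_\Phi X_i$ be an isometric embedding with $0<\dim V<\infty$.

**Claim.** *Some $d_j$ is induced by a nonzero seminorm.*

Let $W_j$ be the linear subspace of all $v$ such that $d_j$ is invariant under translation by every multiple of $v$.

Fix a unit vector $v$, and take $\xi$ from Lemma 2(a) for the line $\mathbb Rv$. By Lemma 2(b), $\rho=\xi\cdot D$ is a projective pseudometric. It satisfies $\rho(x,y)\le\|x-y\|$, with equality on $\mathbb Rv$. Proposition 4(a) gives
$$D(x,x+tv)/|t|\in F_\xi\qquad\text{for all }x\in V,\ t\ne0 .$$
By Lemma 3, some $d_j$ has the same positive constant speed on all lines parallel to $v$. By Proposition 4(b), $v\in W_j$.

So $V$ is the union of those $W_j$ for which $d_j\not\equiv0$. One of these finitely many subspaces must equal $V$. The corresponding $d_j$ is continuous, projective and translation invariant, so it has constant speed on every line. Lemma 1 proves the claim.

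We now show, by induction on $\dim V$, that
$$\dim V\le\sum_{i:\ d_i\not\equiv0}\operatorname{rk}X_i .$$
The case $V=0$ is trivial. Otherwise take $j$ from the claim, and let $Z\ne V$ be the kernel of its seminorm. Lemma 1 gives $\dim V-\dim Z\le\operatorname{rk}X_j$. Since $d_j$ vanishes on $Z\times Z$, the induction hypothesis for $\varphi|_Z$ bounds $\dim Z$ by the sum of the remaining terms. Hence $\Phi$ is additive.

### 4.2 An unanchored segment gives infinite rank

The following construction is in the spirit of Busemann's integral-geometric construction of projective metrics.

Let $\mathcal H\subset L^1$ be the closed span of an infinite sequence of independent standard Gaussian variables. With the norm $\|x\|=\mathbb E|x|$, it is a Hilbert space. Put
$$\sigma(x,y)=\mathbb E|\arctan x-\arctan y|,\qquad\delta_\theta(x,y)=\|x-y\|+\theta\sigma(x,y)\quad(|\theta|\le\tfrac12).$$
For $x\neq y$ we have $0<\sigma(x,y)\le\min\{\pi,\|x-y\|\}$.

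**Lemma 5.** *$(\mathcal H,\delta_\theta)$ is a complete, uniquely geodesic metric space. If $\theta\ne0$, it has rank $1$.*

*Proof.* The function $f(t)=t/2+\theta\arctan t$ is nondecreasing, and
$$\delta_\theta(x,y)=\tfrac12\|x-y\|+\mathbb E|f(x)-f(y)| .$$
So $\delta_\theta$ is a metric that is bi-Lipschitz equivalent to the Hilbert metric. Moreover, $\delta_\theta(x,z)=\delta_\theta(x,y)+\delta_\theta(y,z)$ holds exactly when $y\in[x,z]$. This proves the first assertion, and shows that every straight line is isometric to $\mathbb R$.

Suppose that $\psi$ isometrically embeds a normed plane. It is injective and maps each line onto a straight line. Parallel lines have images at finite Hausdorff distance, so their images are parallel. Hence $\psi$ preserves nondegenerate parallelograms.

For independent vectors $v,v'$ and every integer $k$, this gives
$$\psi((k+1)v)-\psi(kv)=\psi(v'+v)-\psi(v')=:u\ne0.$$
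Thus $\psi(kv)=z+ku$, where $z=\psi(0)$. Since $\psi$ is isometric,
$$\theta\,\sigma(z,z+ku)=k\,\theta\,\sigma(z,z+u)\qquad(k\ge1).$$
As $\sigma$ is bounded and $\sigma(z,z+u)>0$, we conclude that $\theta=0$. ∎

Now let $\Phi$ be any absolute norm and let $[a,b]$ be a segment of $S$. Put $c=(a+b)/2$ and $w=(b-a)/2$, so that $|w_i|\le c_i$. If $c_i>0$, let
$$X_i=(\mathcal H,\ c_i\delta_{\theta_i}),\qquad \theta_i=w_i/(2c_i).$$
If $c_i=0$, let $X_i$ be a point. For the diagonal map from $\mathcal H$ to the product and $x\ne y$,
$$D(x,y)=\|x-y\|\,(c+tw),\qquad t=\frac{\sigma(x,y)}{2\|x-y\|}\in[0,\tfrac12].$$
Since $\Phi(c+tw)=1$, the diagonal map is an isometric embedding of the Hilbert space $\mathcal H$.

If the segment is unanchored, then $\theta_i\ne0$ whenever $c_i>0$. All factors then have rank at most $1$. This completes the proof of Theorem A. ∎

For any segment, anchored or not, some $\theta_i$ is nonzero, and that component of the diagonal map does not induce a seminorm. This justifies the comment at the end of §1.

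## 5. Segments parallel to the axes: proof of Theorem B

For norms $p,q$ on $\mathbb R^N$, let $X(p,q)$ be $\mathbb R^N$ with the complete metric
$$\max\big\{p(x-y),\ \min\{q(x-y),1\}\big\}.$$

**Lemma 6.** *If $\operatorname{rk}X(p,q)\ge k$, then $q\le p$ on some $k$-dimensional linear subspace.*

*Proof.* Let $\psi$ isometrically embed a $k$-dimensional normed space. Then $p(\psi x-\psi y)\le\|x-y\|$, with equality when $\|x-y\|>1$.

Given any $x\ne y$, choose $z$ with $y\in[x,z]$ and $\|y-z\|>1$. The triangle inequality gives
$$p(\psi x-\psi y)\ge\|x-z\|-\|y-z\|=\|x-y\|.$$
So equality always holds. Also, $q(\psi x-\psi y)\le\|x-y\|$ when $\|x-y\|<1$.

By Rademacher's theorem, $\psi$ has a derivative $A$ at some point. It satisfies $q(Av)\le\|v\|=p(Av)$ for all $v$. Its image is the required subspace. ∎

The next lemma uses the coordinate-freezing argument familiar from discrepancy theory.

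**Lemma 7.** *Let $E\subset\mathbb R^N$ be a $k$-dimensional subspace, and let $m$ be an integer with $1\le m\le k/2$. There is $x\in E$ with $\|x\|_\infty=1$ and*
$$m\le\|x\|_r^r\le8mN/k\qquad\text{for all }2\le r<\infty .$$

*Proof.* Every subspace of dimension $g\ge1$ contains $y\ne0$ with $\|y\|_2^2\le(N/g)\|y\|_\infty^2$. Indeed, the orthogonal projection $P$ onto it has trace $g$, so some $y=Pe_i$ satisfies $y_i=\|y\|_2^2\ge g/N$.

Start with $x=0$. Suppose that $x\in E\cap[-1,1]^N$ has fewer than $m$ coordinates equal to $\pm1$. The vectors of $E$ that vanish in those coordinates and are orthogonal to $x$ form a subspace of dimension at least $k-m\ge k/2$. Choose $y$ in it as above. Replace $x$ by $x+ty$, where $t>0$ is maximal subject to staying in the cube.

At least one more coordinate becomes $\pm1$. Since $\|ty\|_\infty\le2$, the quantity $\|x\|_2^2$ grows by $\|ty\|_2^2\le8N/k$. After at most $m$ steps, at least $m$ coordinates equal $\pm1$ and $\|x\|_2^2\le8mN/k$. The assertion follows. ∎

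Call norms $q_1,\dots,q_n$ on $\mathbb R^N$ **$(k,L)$-separated** if every $k$-dimensional subspace contains, for each $i$, a vector $v$ with $q_i(v)>Lq_j(v)$ for all $j\ne i$.

**Lemma 8.** *Let $L\ge1$.*

*(a) For all integers $n\ge2$ and $K\ge1$, there are an integer $k\ge2$ and $n$ norms on $\mathbb R^{Kk}$ that are $(k,L)$-separated.*

*(b) If $k\ge2$ and $N<k^2/(32L^4)$, there are two $(k,L)$-separated norms on $\mathbb R^N$.*

*Proof.* (a) Take an integer $M>L\sqrt{8K}$, and put
$$k=2M^{4n^2},\qquad q_j=M^{-j^2}\|\cdot\|_{2n/j}\quad(1\le j\le n).$$
In any $k$-dimensional subspace, Lemma 7 with $m=M^{4ni}$ gives a vector $x$ such that, for all $j$,
$$M^{i^2-(i-j)^2}\le q_j(x)\le\sqrt{8K}\,M^{i^2-(i-j)^2}.$$
Hence $q_i(x)>Lq_j(x)$ for $j\ne i$.

(b) Put $q_1=\|\cdot\|_2$ and $q_2=\frac{\sqrt k}{2L}\|\cdot\|_\infty$. Lemma 7 with $m=\lfloor k/2\rfloor\ge k/3$ gives a vector with $q_1\ge\sqrt{k/3}>Lq_2$. With $m=1$ it gives a vector with $Lq_1\le L\sqrt{8N/k}<q_2$. ∎

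**Proposition 9.** *Let $J\subset\{1,\dots,n\}$ with $|J|\ge2$, and let $\tau>0$. Suppose that for each $i\in J$ there is $s^i\in Q$ with support $J\setminus\{i\}$ such that*
$$\Phi(s^i+\tau e_i)=\Phi(s^i).$$
*Then there is $L\ge1$ with the following property. Whenever $\mathbb R^N$ carries $|J|$ norms that are $(k,L)$-separated, there are spaces $X_i$ with*
$$\operatorname{rk}X_i<k\ \text{ for all } i,\qquad \operatorname{rk}\prod\nolimits_\Phi X_i\ge N.$$

*Proof.* Take the factors outside $J$ to be points. All indices below lie in $J$. Choose $\alpha,\beta>0$ with $\alpha\le s^i_j\le\beta$ for $i\ne j$. By monotonicity, we may decrease $\tau$ so that $\tau\le\alpha^2/\beta$. Put $L=\beta/\tau$.

Given $(k,L)$-separated norms $q_i$, define
$$p_i=\max_{l\ne i}s^l_iq_l,\qquad X_i=X(p_i,\tau q_i).$$
Every $k$-dimensional subspace contains a vector at which $\tau q_i>\beta\max_{l\ne i}q_l\ge p_i$. Lemma 6 gives $\operatorname{rk}X_i<k$.

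Write $u_i=\max\{p_i,\min\{\tau q_i,1\}\}$, so that $u_i(x-y)$ is the distance in $X_i$. We claim that the vectors $u=(u_i)$ and $p=(p_i)$ satisfy
$$\Phi(u(v))=\Phi(p(v))\qquad\text{for all }v\in\mathbb R^N.\tag{3}$$

Fix $v$ and omit it from the notation. If $\tau q_i\le p_i$ for all $i$, then $u=p$.

Otherwise $\tau q_i>p_i$ for some $i$. For each $l\ne i$ we then have $\alpha q_l\le\tau q_i$, and so $\beta q_l\le\alpha q_i$. For each $j\neq i$ it follows that
$$p_j=s^i_jq_i\ge\beta q_j\ge\tau q_j,$$
and hence $u_j=p_j=s^i_jq_i$. Also $p_i\le u_i\le\tau q_i$. Thus both $u$ and $p$ lie coordinatewise between $q_is^i$ and $q_i(s^i+\tau e_i)$. These two vectors have the same $\Phi$-norm, which proves (3).

Since $\Phi$ is monotone, $v\mapsto\Phi(p(v))$ is a norm on $\mathbb R^N$. By (3), the diagonal map embeds this normed space isometrically in the product. ∎

*Proof of Theorem B.* By Theorem A, it remains to treat a permutation-invariant $\Phi$ that is not strictly monotone. Take $0\le a\le b$ with $\Phi(a)=\Phi(b)$ and $a_i<b_i$ for some $i$. Put $s=a-a_ie_i$ and $\tau=b_i$.

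The function $t\mapsto\Phi(s+te_i)$ is convex and nondecreasing on $[0,\infty)$, and it is constant on $[a_i,b_i]$. It is therefore constant on $[0,\tau]$. In particular $s\ne0$.

Let $J=\operatorname{supp}s\cup\{i\}$. Permuting the coordinates in $J$ provides all the vectors required by Proposition 9. By Lemma 8(a), for every $K$ there are $k$ and factors with $\sum_i\operatorname{rk}X_i<nk$ whose product has rank at least $Kk$. ∎

## 6. Two factors: proof of Theorem C

We need one more construction, which extends the three-dimensional example of [FS] to all dimensions.

**Lemma 10.** *For each $N\ge2$ there are norms $p_+,p_-$ on $\mathbb R^N$ with $p_+^2+p_-^2=\|\cdot\|_2^2$ such that, on every two-dimensional subspace, $p_+-p_-$ takes both signs and neither norm is Euclidean.*

*Proof.* Plane sections of the cube are polygons, so $\|\cdot\|_\infty$ is nonconstant on every great circle of the Euclidean unit sphere. By compactness, its oscillation on each great circle is at least some fixed $\delta>0$. Hence $\cos(6\pi\|x\|_\infty/\delta)$ takes the values $1$ and $-1$ alternately at six successive points of each great circle.

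Approximate this function uniformly within $1/2$ by a smooth even function $h$ on the sphere. On each great circle, $h$ takes both signs and has at least five zeros. Put
$$p_\pm(x)^2=\tfrac12\|x\|_2^2\big(1\pm\varepsilon h(x/\|x\|_2)\big).$$
For small $\varepsilon>0$, the Hessians of $p_\pm^2$ are positive definite away from $0$, so $p_\pm$ are norms. Their difference has the sign of $h$.

If either norm were Euclidean on a plane, then $h$ would restrict to a nonzero trigonometric polynomial of degree at most $2$ on its great circle. Such a polynomial has at most four zeros. ∎

*Proof of Theorem C.* Let $\tau_1=\max\{t:\Phi(t,1)=1\}$ and $\tau_2=\max\{t:\Phi(1,t)=1\}$. Both lie in $[0,1]$. By the convexity argument in the proof of Theorem B, the horizontal and vertical segments of $S$ are exactly the nondegenerate subsegments of
$$S_h=[0,\tau_1]\times\{1\}\qquad\text{and}\qquad S_v=\{1\}\times[0,\tau_2].$$
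If either $\tau_i$ equals $1$, then $\Phi=\|\cdot\|_\infty$. The three cases are exclusive and exhaustive. Every nonempty $F_\xi$ is a point or a segment.

**Case 1.** By symmetry, assume that all segments are horizontal. Let $V$ embed isometrically in the product. The second coordinate is constant on each $F_\xi$. By Lemmas 2(a) and 1, $d_2$ is induced by a seminorm whose kernel $Z$ has codimension at most $\operatorname{rk}X_2$. The map $\varphi_1$ is isometric on $Z$, so $\dim Z\le\operatorname{rk}X_1$.

**Case 2, lower bound.** Here $0<\tau_1,\tau_2<1$. Apply Proposition 9 with $s^1=e_2$, $s^2=e_1$ and $\tau=\min\{\tau_1,\tau_2\}$, and use Lemma 8(b) with $k=r+1$. This gives $R_\Phi(r)\ge N$ for every integer $N<(r+1)^2/(32L^4)$. Together with $R_\Phi(r)\ge2r$, it yields $R_\Phi(r)\ge cr^2$.

**Case 2, upper bound.** We use the following standard combination of Dvoretzky's theorem and Milman's concentration theorem on the sphere [MS].

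> For each $\varepsilon>0$ there is $\gamma>0$ with the following property. Every $1$-Lipschitz function on the unit sphere of an $N$-dimensional normed space oscillates by less than $\varepsilon$ on the unit sphere of some subspace of dimension at least $\lfloor\gamma\log N\rfloor$.

Let an $N$-dimensional space $V$ embed in a product of two spaces of rank at most $r$. For unit vectors $v$, define
$$f(v)=\limsup_{t\to\infty}d_1(x,x+tv)/t\in[0,1].$$
This does not depend on $x$, and $f$ is $1$-Lipschitz.

For any line parallel to $v$, let $F_\xi$ be given by Lemma 2(a). Then $f(v)$ is the first coordinate of a point of $F_\xi$. This has two consequences.

- If $f(v)<1$, then $F_\xi$ is either a subset of $S_h$ or a single point outside $S_v$. So $d_2$ has positive constant speed on the line.
- If $f(v)>\tau_1$, then $F_\xi$ is either a subset of $S_v$ or a single point outside $S_h$. So $d_1$ has positive constant speed on the line.

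Apply the quoted theorem with $\varepsilon=1-\tau_1$ to obtain a subspace $E$. On its unit sphere, either $f<1$ everywhere or $f>\tau_1$ everywhere. By Lemma 1, one of $d_1,d_2$ is induced by a norm on $E$, and $\dim E\le r$. Therefore $\lfloor\gamma\log N\rfloor\le r$, which gives $N\le e^{2r/\gamma}$.

**Case 3.** A segment parallel to neither axis is unanchored, so Theorem A applies to it.

Let $\Phi=\|\cdot\|_\infty$, and take $p_\pm$ on $\mathbb R^N$ from Lemma 10. By Lemma 6, the spaces
$$X_1^N=X(p_+,p_-),\qquad X_2^N=X(p_-,p_+)$$
have rank at most $1$. The diagonal of their product is the normed space $(\mathbb R^N,\max\{p_+,p_-\})$.

Let $X_i$ be obtained by gluing the spaces $X_i^N$, $N\ge2$, at their origins. A plane with one point removed is connected, so any embedded normed plane would lie in a single piece. Thus $\operatorname{rk}X_i\le1$, while $X_1\times_\Phi X_2$ has infinite rank. ∎

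## 7. The Euclidean rank: proof of Theorem D

Let the Euclidean space $\mathbb E^N$ embed isometrically in $X\times Y$. For the standard product, each nonempty $F_\xi$ is a point. So Lemmas 2(a) and 1 show, as in [FS], that the two components induce seminorms $p,q$ with $p^2+q^2=\|\cdot\|_2^2$.

Put $Z=\ker q$. Then $N-\dim Z\le\operatorname{rk}Y$. For $z\in Z$ and $u\in Z^\perp$,
$$p(z+tu)^2=\|z\|_2^2+t^2\|u\|_2^2-t^2q(u)^2=\|z\|_2^2+t^2p(u)^2 .$$

If $p(u)>0$ for some $u\in Z^\perp$, then $p$ is a Euclidean norm on $Z\oplus\mathbb Ru$. Hence $\dim Z+1\le\operatorname{rk}_EX$, and so $N\le\operatorname{rk}_EX+\operatorname{rk}Y-1$.

Otherwise $q=\|\cdot\|_2$ on $Z^\perp$ and $p=\|\cdot\|_2$ on $Z$. Then $N\le\operatorname{rk}_EX+\operatorname{rk}_EY$. This proves the inequality.

For sharpness, fix integers $a\ge1$ and $m\ge b\ge1$. If $m=b$, take $X=\mathbb E^a$ and $Y=\mathbb E^b$. Otherwise let $W_\pm=(\mathbb R^{m-b+1},p_\pm)$, with the norms of Lemma 10. Differentiating an isometric embedding of $\mathbb E^2$ would give a linear one, so $\operatorname{rk}_EW_\pm=1$. Put
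$$X=W_+\times\mathbb E^{a-1},\qquad Y=W_-\times\mathbb E^{b-1}.$$
The inequality just proved gives $\operatorname{rk}_EX=a$ and $\operatorname{rk}_EY=b$. Also $\operatorname{rk}Y=\dim Y=m$. The diagonal of $W_+\times W_-$ is Euclidean, so $X\times Y$ contains $\mathbb E^{a+m-1}$. ∎

## 8. Two complements

**The counterexamples can all be taken complete and geodesic.** Each factor $X$ constructed above is complete. Join every pair of its points by a new edge whose length is their distance. The resulting space is complete and geodesic, and it contains $X$ isometrically. An embedded normed space of dimension at least $2$ cannot meet the interior of an edge, so the new rank is at most $\max\{1,\operatorname{rk}X\}$. Hence Theorems A–C hold unchanged within the class of complete geodesic spaces.

**Only norms can be additive.** Let $\Phi:Q\to[0,\infty)$ be any function that defines a metric $d_\Phi$ on all products, and suppose that it is additive. Taking $X_i=\mathbb R$ gives an isometric embedding $\psi:W\to(\mathbb R^n,d_\Phi)$ of an $n$-dimensional normed space. We may assume $\psi(0)=0$.

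The function $\Phi$ has a positive lower bound outside each neighbourhood of $0$ [FS, §5]. Hence $d_\Phi$-convergence implies Euclidean convergence. By invariance of domain, $\psi$ is a homeomorphism onto a Euclidean open set. The two topologies thus agree on that set, and by translation invariance they agree everywhere. The image of $\psi$ is complete, hence also closed, so $\psi$ is onto.

Translations of $\mathbb R^n$ now correspond to surjective isometries of $W$ with bounded displacement. These are affine by the Mazur–Ulam theorem, and are therefore translations. So $\psi^{-1}$ is additive and continuous, hence linear. Thus $\Phi(|x_1|,\dots,|x_n|)=\|\psi^{-1}(x)\|$ is a norm.

## References

[AB] J.-C. Álvarez Paiva and J. Barbosa Gomes, *Periodic solutions of Hilbert's fourth problem*, arXiv:1809.02783.

[Al] R. Alexander, *Planes for which the lines are the shortest paths between points*, Illinois J. Math. 22 (1978), 177–190.

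[Am] R. V. Ambartzumian, *A note on pseudo-metrics on the plane*, Z. Wahrsch. Verw. Gebiete 37 (1976), 145–155.

[BFS] A. Bernig, T. Foertsch and V. Schroeder, *Non standard metric products*, Beiträge Algebra Geom. 44 (2003), 499–510; arXiv:math/0208196.

[FL] T. Foertsch and A. Lytchak, *The de Rham decomposition theorem for metric spaces*, Geom. Funct. Anal. 18 (2008), 120–143; arXiv:math/0605419.

[FS] T. Foertsch and V. Schroeder, *Minkowski- versus Euclidean rank for products of metric spaces*, arXiv:math/0102107.

[L] A. Lytchak, *A question of Ulam and a theorem of de Rham*, arXiv:2610.00200.

[MS] V. D. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Mathematics 1200, Springer, 1986.
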